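# Mean field games of controls: a short proof of the convergence of Nash equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djete showed that the measure-valued solutions of a mean field game of controls, with common noise and controlled volatility, are exactly the limits of approximate open-loop Nash equilibria. He proved a parallel statement for approximate strong equilibria. We give a short, self-contained proof of his limit theorem and of its converse. Both rest on one elementary lemma: a Markov chain that resamples from a Gaussian posterior follows, in total variation, the mollification of any solution of the controlled Fokker–Planck equation. The proof uses no uniqueness or regularity theory for this equation and no superposition principle. It also shows that the non-degeneracy assumption can be dropped.

## 1 Introduction

Mean field games (MFG) were introduced by Lasry and Lions [17] and by Huang, Malhamé and Caines [12] to describe symmetric games with many players. When equilibria are not unique, this description is justified by two statements: limits of approximate Nash equilibria solve the MFG, and every MFG solution is such a limit. For open-loop controls and interaction through the states, both are due to Lacker [14]; see also Fischer [10].

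In a game of controls, the state of player $i$ follows

$$dX^i_t=b(t,X^i_t,\mu^N,m^N_t,\alpha^i_t)\,dt+\sigma(t,X^i_t,\mu^N,m^N_t,\alpha^i_t)\,dW^i_t+\sigma_0\,dB_t,\tag{1.1}$$

$$\mu^N_t=\frac1N\sum_{l=1}^N\delta_{X^l_t},\qquad m^N_t=\frac1N\sum_{l=1}^N\delta_{(X^l_t,\alpha^l_t)}.$$

The flow $m^N$ has no regularity in time, so its limits are described by measures $\Lambda_t(dm)\,dt$ on laws of state and control. Djete [5] defined measure-valued solutions through a Fokker–Planck equation for such objects and proved both statements. Closed-loop equilibria with uncontrolled, non-degenerate volatility are treated in [7]. Convergence results under additional structural assumptions can be found in Laurière and Tangpi [18], Bayraktar and Horikawa [1], and Lam and Mészáros [16].

The main difficulty is to turn a solution of the Fokker–Planck equation into a control that a player can use. The proof in [5] imports for this purpose a series of approximation theorems from the companion paper [6]. These rely on non-degeneracy and on uniqueness for regularized equations. For the converse, [5] then passes through weak McKean–Vlasov controls, which are made strong with results of Djete, Possamaï and Tan [8]. Every deviation has to be carried back through both stages.

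We replace these approximations by Lemma 3.3, whose proof consists of Bayes' formula, a Taylor expansion, and the fact that Markov kernels contract total variation. It directly produces ordinary $U$-valued controls. In the converse, deviations are handled by taking a weak limit and then a conditional expectation. This works because the equation and the reward are affine in the law of the deviating player. No result of [5, 6, 8] is used, nor is the superposition principle [9, 15].

Several ingredients come from earlier work.

- Mollifying a Fokker–Planck equation, which turns its coefficients into posterior means, is done by Gyöngy [11], Figalli [9] and Djete [6].
- Resampling on a time grid to preserve marginals, and sampling at random times, appear in Brunick and Shreve [3], who start from a given Itô process.
- Sampling from a Gaussian posterior is the basic step of the proximal sampler [19], and our Taylor estimate is Lindeberg's.
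- Averaging deviations over the players, and passing conditional independence to the limit, follow [14] and Carmona, Delarue and Lacker [4].
- Extracting auxiliary randomness from the driving noise is done in [2, 8].

The contribution of this paper is Lemma 3.3 and the reduction of both theorems to it.

Section 2 gives the setting and the two theorems. Section 3.1 proves the limit theorem and Section 3.2 its converse. We do not revisit the separate existence theorem of [5].

**Notations.** For a Polish space $E$, $\mathcal P(E)$ is the space of probability measures on $E$, and $\mathcal P_p(E)$ is the Wasserstein space with distance $\mathcal W_p$. We write $\langle\phi,\lambda\rangle=\int\phi\,d\lambda$, $\|\lambda\|_{TV}=\sup_{|\phi|\le1}\langle\phi,\lambda\rangle$, and $d_{BL}$ for the bounded Lipschitz distance. Let $\mathcal C^n=C([0,T];\mathbb R^n)$, with norm $\|\cdot\|$, and $\mathcal C_{\mathcal W}=C([0,T];\mathcal P_p(\mathbb R^n))$. The modulus of continuity of a path at scale $h$ is $\mathrm{osc}_h$. Let $\mathbb M(E)$ be the set of measures $q=q_t(dz)\,dt$ with $q_t\in\mathcal P(E)$ and $q/T\in\mathcal P_p([0,T]\times E)$, with the corresponding distance.

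We use four standard facts.

**(F1)** There is a Borel map $\Phi:\mathcal P(E)\times[0,1]\to E$ such that $\Phi(\lambda,\cdot)$ sends Lebesgue measure to $\lambda$ [13, Lemma 3.22]. The disintegration $m(dx,du)=m^x(du)\,m(dx\times U)$ can be chosen Borel in $(m,x)$.

**(F2)** Convergence in $\mathcal W_p$ is equivalent to convergence of the integrals of all continuous functions with growth of order $p$ [20, Theorem 6.9]. A tight family with bounded moments of order $p'>p$ is relatively compact for $\mathcal W_p$. If $\phi$ is continuous with growth of order $p$ on $E\times E'$, then so is $(\lambda,z)\mapsto\langle\phi(\cdot,z),\lambda\rangle$ on $\mathcal P_p(E)\times E'$.

**(F3)** If $(\zeta_k)$ is tight, $d(\zeta_k,\zeta_k')\to0$ in probability and $\phi$ is continuous, then $\phi(\zeta_k)-\phi(\zeta'_k)\to0$ in probability.

**(F4)** Suppose the coefficients of a Lipschitz SDE depend on a random variable independent of the initial condition and of the driving Brownian motions. Conditioning on this variable amounts to freezing its value. In particular, independent randomization of a control does not increase a supremum of expected rewards. Since $B$ enters (1.1) additively, its path can also be frozen.

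## 2 Mean field games of controls: setup and main results

Fix $T>0$, integers $n\ge1$ and $\ell\ge0$, exponents $2\le p<p'$, an initial law $\nu\in\mathcal P_{p'}(\mathbb R^n)$, a matrix $\sigma_0\in\mathbb R^{n\times\ell}$, and a nonempty compact metric space $U$. Put $\mathcal P_U=\mathcal P_p(\mathbb R^n\times U)$. The data are

$$[b,\sigma,L]:[0,T]\times\mathbb R^n\times\mathcal C_{\mathcal W}\times\mathcal P_U\times U\to\mathbb R^n\times\mathbb R^{n\times n}\times\mathbb R,\qquad g:\mathbb R^n\times\mathcal C_{\mathcal W}\to\mathbb R .$$

We write $a=\sigma\sigma^\top$.

**Assumption 2.1.**

(i) The functions $b,\sigma,L,g$ are continuous, and $[b,\sigma,L](t,x,\pi,m,u)$ depends on $\pi$ only through $\pi_{t\wedge\cdot}$.

(ii) The functions $b,\sigma$ are bounded, and Lipschitz in $(x,\pi,m)$ uniformly in $(t,u)$.

(iii) For some constant $C$,
$$|L(t,x,\pi,m,u)|+|g(x,\pi)|\le C\Big(1+|x|^p+\sup_s\langle|\cdot|^p,\pi_s\rangle+\int|y|^p\,m(dy\times U)\Big).$$

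(iv) (Separability.) Each $\psi\in\{b,a,L\}$ has the form $\psi^\star(t,x,\pi,m)+\psi^\circ(t,x,\pi,u)$.

**Remark 2.2.** This is weaker than the assumption of [5], where in addition $a$ is uniformly positive definite and $b^\star,a^\star$ do not depend on $x$.

Fix $u_0\in U$ and $m_0=\nu\otimes\delta_{u_0}$. We normalize $\psi^\circ(t,x,\pi,u)=\psi(t,x,\pi,m_0,u)$, so that both summands inherit the continuity and bounds of $\psi$. This moves a function of $(t,x,\pi)$ from one summand to the other, which does not affect Definitions 2.3 and 2.4.

### 2.1 The $N$-player game

Let $\xi^i\sim\nu$, the $n$-dimensional Brownian motions $W^i$, and the $\ell$-dimensional Brownian motion $B$ be independent. Let $\mathcal A^N$ be the set of $U$-valued processes predictable for the completed filtration generated by $B$ and $(\xi^i,W^i)_{i\le N}$. A profile $\bar\alpha\in(\mathcal A^N)^N$ determines a unique solution of (1.1) with $X^i_0=\xi^i$. Player $i$ receives

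$$J_i[\bar\alpha]=\mathbb E\Big[\int_0^TL(t,X^i_t,\mu^N,m^N_t,\alpha^i_t)\,dt+g(X^i_T,\mu^N)\Big].$$

Her regret is $\mathrm{reg}_i(\bar\alpha)=\sup_{\beta\in\mathcal A^N}J_i[\bar\alpha^{-i},\beta]-J_i[\bar\alpha]$, where $(\bar\alpha^{-i},\beta)$ is the profile with $\alpha^i$ replaced by $\beta$. The profile is an *$(\varepsilon_1,\dots,\varepsilon_N)$-Nash equilibrium* if $\mathrm{reg}_i(\bar\alpha)\le\varepsilon_i$ for all $i$. With $\Lambda^N=\delta_{m^N_t}(dm)\,dt$, set

$$\mathrm P^N[\bar\alpha]=\mathrm{Law}(\mu^N,\mu^N,\Lambda^N,\Lambda^N,B).$$

### 2.2 Mean field games of controls

#### 2.2.1 $\varepsilon$-strong equilibria

Let $(\xi,W,B)$ be distributed as $(\xi^1,W^1,B)$, and let $\mathcal A$ be the set of $U$-valued processes predictable for its completed filtration. For $\alpha\in\mathcal A$, let $X^\alpha$ be the unique solution of

$$dX_t=b(t,X_t,\mu^\alpha,m^\alpha_t,\alpha_t)\,dt+\sigma(t,X_t,\mu^\alpha,m^\alpha_t,\alpha_t)\,dW_t+\sigma_0\,dB_t,\qquad X_0=\xi,\tag{2.1}$$

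where $\mu^\alpha_t=\mathrm{Law}(X^\alpha_t\mid B)$ and $m^\alpha_t=\mathrm{Law}(X^\alpha_t,\alpha_t\mid B)$. Conditioning on $B_{t\wedge\cdot}$ gives the same laws.

For $\beta\in\mathcal A$, let $X^{\alpha,\beta}$ solve (2.1) with $\beta_t$ in place of $\alpha_t$ and with $(\mu^\alpha,m^\alpha)$ unchanged. Denote the conditional laws of $X^{\alpha,\beta}_t$ and $(X^{\alpha,\beta}_t,\beta_t)$ by $\mu^{\alpha,\beta}_t$ and $m^{\alpha,\beta}_t$. Set

$$\Psi(\alpha,\beta)=\mathbb E\Big[\int_0^TL(t,X^{\alpha,\beta}_t,\mu^\alpha,m^\alpha_t,\beta_t)\,dt+g(X^{\alpha,\beta}_T,\mu^\alpha)\Big],$$

$$\mathrm P^{\alpha,\beta}=\mathrm{Law}\big(\mu^{\alpha,\beta},\mu^\alpha,\delta_{m^{\alpha,\beta}_t}dt,\delta_{m^\alpha_t}dt,B\big),\qquad \mathrm P^\alpha=\mathrm P^{\alpha,\alpha}.$$

The control $\alpha$ is an *$\varepsilon$-strong equilibrium* if $\mathrm{reg}(\alpha):=\sup_\beta\Psi(\alpha,\beta)-\Psi(\alpha,\alpha)\le\varepsilon$. Let $\mathcal P_S$ be the set of all $\mathrm P^{\alpha,\beta}$ with $\alpha,\beta\in\mathcal A$. Let $\mathcal P^\star_S[\varepsilon]$ be the set of all $\mathrm P^\alpha$ with $\alpha\in\mathcal A$ and $\mathrm{reg}(\alpha)\le\varepsilon$.

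#### 2.2.2 Measure-valued equilibria

Let $\overline\Omega=\mathcal C_{\mathcal W}^2\times\mathbb M(\mathcal P_U)^2\times\mathcal C^\ell$, with canonical element $\omega=(\mu',\mu,\Lambda',\Lambda,B)$. We call $e=(\mu,\Lambda,B)$ the *environment*, and denote by $\mathsf E$ the space of environments. To stop $\omega$ or $e$ at time $t$, we stop the continuous components and replace $\Lambda_s,\Lambda'_s$ by $\delta_{m_0}$ for $s>t$. This operation is continuous. The stopped variables $\omega_{t\wedge\cdot}$ and $e_{t\wedge\cdot}$ generate filtrations $\overline{\mathbb F}$ and $\overline{\mathbb G}=(\overline{\mathcal G}_t)$. Measurability is understood up to null sets.

For $f\in C^2_b(\mathbb R^n)$, put $\mathcal Lf(y,\mathsf b,\mathsf a)=\mathsf b\cdot\nabla f(y)+\frac12\mathrm{Tr}[\mathsf a\nabla^2f(y)]$. Define

$$\begin{aligned}\mathsf N_t(f)={}&\langle f(\cdot-\sigma_0B_t),\mu'_t\rangle-\langle f,\mu_0\rangle\\&-\int_0^t\!\!\iint\mathcal Lf\big(x-\sigma_0B_s,[b^\circ,a^\circ](s,x,\mu,u)\big)\,m(dx,du)\,\Lambda'_s(dm)\,ds\\&-\int_0^t\!\!\iint\mathcal Lf\big(x-\sigma_0B_s,[b^\star,a^\star](s,x,\mu,m)\big)\,\mu'_s(dx)\,\Lambda_s(dm)\,ds,\end{aligned}$$

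$$J=\int\langle L^\circ(t,\cdot,\mu,\cdot),m\rangle\,\Lambda'(dt,dm)+\int\langle L^\star(t,\cdot,\mu,m),\mu'_t\rangle\,\Lambda(dt,dm)+\langle g(\cdot,\mu),\mu'_T\rangle .$$

Let $\mathbb Z_\pi$ be the set of $m\in\mathcal P_U$ with first marginal $\pi$. Let $\mathsf F$ be the set of $\omega$ such that

$$\mu'_0=\mu_0=\nu,\qquad B_0=0,\qquad\mathsf N_t(f)=0\ \text{ for all }t,f,\qquad\Lambda'_t(\mathbb Z_{\mu'_t})=1\ \text{ for a.e. }t.$$

**Definition 2.3.** A law $\mathrm P$ on $\overline\Omega$ is a *measure-valued control rule*, written $\mathrm P\in\mathcal P_V$, if $\mathrm P(\mathsf F)=1$, $B$ is an $\overline{\mathbb F}$-Brownian motion, and $(\Lambda'_t)$ is $\overline{\mathbb G}$-predictable.

**Definition 2.4.** A rule $\mathrm P^\star$ is an *$\varepsilon$-measure-valued MFG solution*, written $\mathrm P^\star\in\mathcal P^\star_V[\varepsilon]$, if $(\mu',\Lambda')=(\mu,\Lambda)$ holds $\mathrm P^\star$-a.s. and $\mathbb E^{\mathrm P}[J]\le\mathbb E^{\mathrm P^\star}[J]+\varepsilon$ for every $\mathrm P\in\mathcal P_V$ with $\mathrm P\circ e^{-1}=\mathrm P^\star\circ e^{-1}$.

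These are the definitions of [5]. We have built finite $p$-th moments into $\overline\Omega$; by the proof of Lemma 3.1, this excludes no solution and no competitor.

### 2.3 Main limit results

Let Assumption 2.1 hold and let $\varepsilon\ge0$. Limits of laws on $\overline\Omega$ are taken in $\mathcal W_p$.

**Theorem 2.5 (Limit Theorem).** Let $(\varepsilon_i)_{i\ge1}$ be nonnegative numbers.

(i) For each $N$, let $\bar\alpha^N$ be an $(\varepsilon_1,\dots,\varepsilon_N)$-Nash equilibrium. Then $(\mathrm P^N[\bar\alpha^N])_N$ is relatively compact. If $\frac1N\sum_{i\le N}\varepsilon_i\to\varepsilon$, its limit points belong to $\mathcal P^\star_V[\varepsilon]$.

(ii) Any sequence $\mathrm P^k\in\mathcal P^\star_S[\varepsilon_k]$ is relatively compact. If $\varepsilon_k\to\varepsilon$, its limit points belong to $\mathcal P_V^\star[\varepsilon]$.

**Theorem 2.6 (Converse Limit Theorem).** Let $\mathrm P^\star\in\mathcal P^\star_V[\varepsilon]$.

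(i) There are $\varepsilon_k\ge0$ with $\limsup_k\varepsilon_k\le\varepsilon$ for which the following holds.

- (i.1) If $\ell\ge1$, there are $\mathrm P^k\in\mathcal P^\star_S[\varepsilon_k]$ converging to $\mathrm P^\star$.
- (i.2) If $\ell=0$, there are Borel maps $[0,1]\ni z\mapsto\mathrm P^k_z\in\mathcal P_S$ such that $\int_0^1\mathrm P^k_z\,dz$ belongs to $\mathcal P^\star_V[\varepsilon_k]$ and converges to $\mathrm P^\star$.

(ii) There are $\varepsilon_i>0$ with $\limsup_N\frac1N\sum_{i\le N}\varepsilon_i\le\varepsilon$, and $(\varepsilon_1,\dots,\varepsilon_N)$-Nash equilibria $\bar\alpha^N$, such that $\mathrm P^N[\bar\alpha^N]\to\mathrm P^\star$.

## 3 Proof of main results

The letter $K$ denotes constants that depend only on the data.

One convention lets us treat all $\ell$ at once. If $\ell\ge1$, let $B^\circ=B$. If $\ell=0$, let $B^\circ$ be a real Brownian motion independent of $(\xi,W)$. Let $\mathcal A^\circ\supset\mathcal A$ be the set of controls predictable for $(\xi,W,B^\circ)$. We extend $X^{\alpha,\beta}$, $\Psi$, $\mathrm{reg}$ and $\mathrm P^{\alpha,\beta}$ to $\mathcal A^\circ$ by conditioning on $B^\circ$. The laws $\mathrm P^{\alpha,\beta}$ still live on $\overline\Omega$, so they do not record the auxiliary noise. By (F4), the regret of a control in $\mathcal A$ is unchanged.

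### 3.1 Limit of Nash equilibria

**Idea of the proof.** We want a particle to follow prescribed laws of state and control. Suppose that its position $C$ is distributed as $Y+\delta Z$, where $(Y,u)$ has the prescribed law and $Z$ is an independent standard Gaussian vector. Draw $(Y,u)$ from its conditional law given $C$, and move $C$ by an increment $D$ computed with the coefficients at $(Y,u)$.

The new position is distributed as $(Y+D)+\delta Z$, and $Z$ is still independent of $Y+D$. The Gaussian term smooths every test function, so the Fokker–Planck equation controls the error of this step in total variation. In that norm the errors of successive steps simply add up. Since $C$ is close to $Y$, the particle nearly solves the state equation with control $u$.

#### 3.1.1 The shifted equation and the resampling chain

For $\omega\in\mathsf F$, let $\bar m_t=\int m\,\Lambda'_t(dm)$, and let $\vartheta_t$ be the image of $\mu'_t$ under $x\mapsto x-\sigma_0B_t$. Let $\gamma_{s,t}$ be the image of $\bar m_s(dx,du)\,\Lambda_t(dm)$ under

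$$(x,u,m)\mapsto\big(x-\sigma_0B_s,\,[b,a](t,x,\mu,m,u)\big).$$

By separability, the equation and the reward read

$$\langle f,\vartheta_t\rangle=\langle f,\nu\rangle+\int_0^t\langle\mathcal Lf,\gamma_{s,s}\rangle\,ds,\tag{3.1}$$

$$J=\int_0^T\!\!\int\langle L(t,\cdot,\mu,m,\cdot),\bar m_t\rangle\,\Lambda_t(dm)\,dt+\langle g(\cdot,\mu),\mu'_T\rangle.\tag{3.2}$$

For a fixed environment, both are affine in $(\mu',\bar m)$.

**Lemma 3.1.** On $\mathsf F$, $\sup_t\langle|\cdot|^{p'},\vartheta_t\rangle\le K$.

*Proof.* Let $w=(1+|x|^2)^{p'/2}$ and $f=w/(1+cw)$ with $c>0$. Then $f\in C^2_b$ and $|\nabla f|+|\nabla^2f|\le Kf$, uniformly in $c$. By (3.1) and Gronwall's lemma, $\langle f,\vartheta_t\rangle\le K\langle w,\nu\rangle$. Let $c\downarrow0$. ∎

Fix $\mathrm P\in\mathcal P_V$ and $\overline{\mathbb G}$-predictable versions of $\Lambda_t$ and $\Lambda_t'$. For each $t$, they are Borel functions of $e_{t\wedge\cdot}$.

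For $k\ge1$ and $h=T/k$, we use grids $t_j=s+jh$ for $0\le j<k$, and $t_k=T$, with an offset $s\in(0,h)$. Write $I_j=(t_j,t_{j+1}]$, and $[t]=t_j$ for $t\in I_j$. The dependence on $k$ is usually omitted.

**Lemma 3.2.** The offsets can be chosen so that $\Lambda'_{t_j}(\mathbb Z_{\mu'_{t_j}})=1$ a.s. for all $j<k$, and so that $(\Lambda_{[t]},\Lambda'_{[t]})\to(\Lambda_t,\Lambda'_t)$ weakly, in $dt\otimes d\mathrm P$-measure, as $k\to\infty$.

*Proof.* The first property holds for almost every offset. Let $F_t=(\Lambda_t,\Lambda'_t)$, and let $d$ be a bounded metric for weak convergence. The average over $s$ of $\mathbb E^{\mathrm P}\int_{t_0}^Td(F_{[t]},F_t)\,dt$ equals

$$\frac1h\int_0^h\mathbb E^{\mathrm P}\int_v^Td(F_{t-v},F_t)\,dt\,dv .$$

This tends to $0$ by continuity of translations for measurable maps into a separable metric space. Choose an offset that has the first property and does at least as well as the average. ∎

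Define

$$r=\sqrt h+\int_{t_0}^T\Big(d_{BL}(\gamma_{[t],t},\gamma_{t,t})+d_{BL}(\gamma_{[t],[t]},\gamma_{t,t})\Big)dt,\qquad\delta=(\mathbb E^{\mathrm P}r)^{1/4},\qquad\eta=\delta^{-3}r .$$

By Lemma 3.2 and the continuity of $b$, $a$ and $B$, the bounded integrand tends to $0$ in measure. Hence $\delta\to0$. We take $k$ large enough that $\delta\le1$, and then

$$\mathbb E^{\mathrm P}\eta=\delta,\qquad\sqrt h\le\delta.\tag{3.3}$$

Let $Z$ be a standard Gaussian vector in $\mathbb R^n$, independent of all other variables, and let $\varphi_\delta$ be the density of $\delta Z$. For a Polish space $V$, $\lambda\in\mathcal P(\mathbb R^n\times V)$ and $c\in\mathbb R^n$, put

$$\Pi(\lambda,c)(dy,dv)=\frac{\varphi_\delta(c-y)\,\lambda(dy,dv)}{\int\varphi_\delta(c-y')\,\lambda(dy',dv')}.$$

This is the conditional law of $(Y,v)\sim\lambda$ given $Y+\delta Z=c$. It is weakly continuous in $(\lambda,c)$.

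**Lemma 3.3 (Resampling chain).** Fix $\omega\in\mathsf F$. For $j<k$, let $\lambda_j\in\mathcal P(\mathbb R^n\times V)$ have first marginal $\mu'_{t_j}$. Let $\mathsf b_j(y,v)$ and $\mathsf a_j(y,v)$ be Borel families of vectors and covariance matrices, bounded by $K|I_j|$. Suppose that, with either $\tau(t)=t$ or $\tau(t)=[t]$, every $f\in C^3_b$ satisfies

$$\int\mathcal Lf\big(y-\sigma_0B_{t_j},[\mathsf b_j,\mathsf a_j](y,v)\big)\,\lambda_j(dy,dv)=\int_{I_j}\langle\mathcal Lf,\gamma_{t_j,\tau(t)}\rangle\,dt.\tag{3.4}$$

Generate $C_0,(Y_0,v_0),C_1,(Y_1,v_1),\dots$ with the following laws, each conditional on all earlier variables:

- (a) $C_0$ has the law of $\xi+\delta Z+\sigma_0B_{t_0}$, where $\xi\sim\nu$;
- (b) $(Y_j,v_j)$ has law $\Pi(\lambda_j,C_j)$;
- (c) $D_j:=C_{j+1}-C_j-\sigma_0(B_{t_{j+1}}-B_{t_j})$ is Gaussian with mean $\mathsf b_j(Y_j,v_j)$ and covariance $\mathsf a_j(Y_j,v_j)$.

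Then, for every $j<k$ and $(Y,v)\sim\lambda_j$,

$$\big\|\mathrm{Law}(C_j,Y_j,v_j)-\mathrm{Law}(Y+\delta Z,Y,v)\big\|_{TV}\le K\eta(\omega).$$

In particular, $\mathbb E[|C_j-Y_j|\wedge1]\le K(\delta+\eta(\omega))$.

*Proof.* Let $q_j=\mu'_{t_j}*\varphi_\delta$, and let $Q_j$ be the transition kernel from $C_j$ to $C_{j+1}$. If $C_j$ had law $q_j$, then by Bayes' formula $(C_j,Y_j,v_j,D_j)$ would be distributed as $(Y+\delta Z,Y,v,D)$. Here $D$ is drawn from $(Y,v)$ as in (c), and $Z$ is independent of $(Y,v,D)$.

Let $\phi$ be Borel with $|\phi|\le1$, and set $f(x)=\mathbb E\,\phi(x+\sigma_0B_{t_{j+1}}+\delta Z)$. The derivatives of $f$ up to order three are bounded by $K\delta^{-3}$. By the independence just noted,

$$\langle\phi,q_jQ_j-q_{j+1}\rangle=\mathbb Ef(Y-\sigma_0B_{t_j}+D)-\langle f,\vartheta_{t_{j+1}}\rangle .$$

Expand $f$ to second order. Since $|\mathsf b_j|^2\le K|I_j|^2$ and $\mathbb E|D|^3\le K|I_j|^{3/2}$, equations (3.4) and (3.1) show that the right side equals

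$$\int_{I_j}\langle\mathcal Lf,\gamma_{t_j,\tau(t)}-\gamma_{t,t}\rangle\,dt+O(\delta^{-3}|I_j|^{3/2}).$$

For bounded $(\mathsf b,\mathsf a)$, the bounded Lipschitz norm of $\mathcal Lf$ is at most $K\delta^{-3}$. Therefore

$$\|q_jQ_j-q_{j+1}\|_{TV}\le K\delta^{-3}\int_{I_j}\Big(\sqrt h+d_{BL}(\gamma_{t_j,\tau(t)},\gamma_{t,t})\Big)dt .$$

In the same way, (3.1) on $[0,t_0]$ gives $\|\mathrm{Law}(C_0)-q_0\|_{TV}\le K\delta^{-3}h$. Markov kernels contract total variation, so summing gives $\|\mathrm{Law}(C_j)-q_j\|_{TV}\le K\delta^{-3}r$. Applying the kernel $c\mapsto\delta_c\otimes\Pi(\lambda_j,c)$ to both laws finishes the proof. ∎

#### 3.1.2 Technical lemmas

For $(x,\Gamma,e)\in\mathcal C^n\times\mathbb M(U)\times\mathsf E$, define the pathwise reward

$$R(x,\Gamma,e)=\int L^\circ(t,x_t,\mu,u)\,\Gamma(dt,du)+\int L^\star(t,x_t,\mu,m)\,\Lambda(dt,dm)+g(x_T,\mu).$$

We identify a control $\beta$ with $\delta_{\beta_t}(du)\,dt$, an element of the compact space $\mathbb M(U)$. By (F2), $R$ and $J$ are continuous with growth of order $p$, and $\mathsf N_t(f)$ is bounded and continuous. Moreover,

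$$\mathbb E^{\mathrm P^N[\bar\alpha]}[J]=\frac1N\sum_iJ_i[\bar\alpha],\qquad\mathbb E^{\mathrm P^{\alpha,\beta}}[J]=\Psi(\alpha,\beta).$$

**Lemma 3.4 (Compactness).**

(i) The laws $\mathrm P^N[\bar\alpha]$ and $\mathrm P^{\alpha,\beta}$, over all $N$, $\bar\alpha$ and $\alpha,\beta\in\mathcal A^\circ$, form a tight family with bounded moments of order $p'$. So do the laws of the individual states.

(ii) The set $\mathsf F$ is closed, and $\mathrm P^{\alpha,\beta}(\mathsf F)=1$.

(iii) Every limit point of $\mathrm P^N[\bar\alpha^N]$ as $N\to\infty$ is a control rule under which $(\mu',\Lambda')=(\mu,\Lambda)$.

*Proof.* (i) Let $H(x)=|x_0|+\sup_{s\ne t}|x_t-x_s|/|t-s|^{1/4}$. By Kolmogorov's criterion, $\mathbb EH(X)^{p'}\le K$ for Itô processes with initial law $\nu$ and coefficients bounded as in Assumption 2.1.

Let $\Xi^{p'}$ be the empirical mean of $H(X^i)^{p'}$, or the conditional mean of $H(X)^{p'}$ given $B^\circ$. The corresponding flow satisfies

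$$\mathcal W_p(\mu_t,\mu_s)\le\Xi|t-s|^{1/4},\qquad\langle|\cdot|^{p'},\mu_t\rangle\le K\Xi^{p'}.$$

On $\{\Xi\le c\}$, the flow lies in a fixed compact set by the Arzelà–Ascoli theorem. On the same event the associated $\Lambda$ is carried by a fixed compact set, because $U$ is compact. Since $\mathbb E\Xi^{p'}\le K$, (i) follows.

(ii) The marginal constraint says that the continuous function $\int\mathcal W_p(m(\cdot\times U),\mu'_t)\,\Lambda'(dt,dm)$ vanishes. Thus $\mathsf F$ is an intersection of closed sets, and countably many of them suffice because $\overline\Omega$ is separable. Apply Itô's formula to $f(X^{\alpha,\beta}_t-\sigma_0B_t)$ and condition on $B^\circ$. This gives $\mathsf N_t(f)=0$ a.s., and the other conditions are clear.

(iii) Under $\mathrm P^N[\bar\alpha^N]$, Itô's formula writes $\mathsf N_t(f)$ as the average of $N$ orthogonal martingales. Its second moment is therefore $O(1/N)$. Together with $\mu^N_0\to\nu$, this shows that every limit point is carried by $\mathsf F$. The equality $(\mu',\Lambda')=(\mu,\Lambda)$ passes to the limit and implies predictability. The independence of $B_{t+\cdot}-B_t$ and $\omega_{t\wedge\cdot}$ also passes to the limit. ∎

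**Lemma 3.5 (Stability).**

(i) Let $\bar\alpha$ be a profile, possibly randomized, with states $X^i$. Let $dS^i_t=b^i_t\,dt+\sigma^i_t\,dW^i_t+\sigma_0\,dB_t$ with $S^i_0=\xi^i$ and bounded progressive coefficients. Let $\pi_t$ and $\bar\pi_t$ be the empirical measures of the $S^i_t$ and of the $(S^i_t,\alpha^i_t)$. Define the *residuals*

$$\rho^i=\mathbb E\int_0^T\big|[b^i_t,\sigma^i_t]-[b,\sigma](t,S^i_t,\pi,\bar\pi_t,\alpha^i_t)\big|^p\,dt.$$

Then $\mathbb E\|X^i-S^i\|^p\le K\big(\rho^i+\frac1N\sum_l\rho^l\big)$.

(ii) Let $\alpha\in\mathcal A^\circ$, and let $S$ be one such process adapted to $(\xi,W,B^\circ)$. Define $\rho$ in the same way, with $\pi_t,\bar\pi_t$ the conditional laws given $B^\circ$. Then $\mathbb E\|X^\alpha-S\|^p\le K\rho$.

*Proof.* Let $y^i(t)=\mathbb E\sup_{s\le t}|X^i_s-S^i_s|^p$, and let $\bar y$ be the average of the $y^i$. Couple the empirical measures index by index. The Burkholder–Davis–Gundy inequality and Assumption 2.1 give $y^i(t)\le K\rho^i+K\int_0^t(y^i+\bar y)\,ds$. Apply Gronwall's lemma to $\bar y$ and then to $y^i$. Part (ii) is the same with conditional expectations in place of averages. ∎

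**Proposition 3.6.** Suppose that, along some sequence $N\to\infty$, $\mathrm P^N[\bar\alpha^N]\to\mathrm P^\infty$ and $\limsup_N\frac1N\sum_i\mathrm{reg}_i(\bar\alpha^N)\le\varepsilon$. Then $\mathrm P^\infty\in\mathcal P^\star_V[\varepsilon]$.

*Proof.* By Lemma 3.4, only optimality remains to be shown. Let $\mathrm P\in\mathcal P_V$ give the environment the same law as $\mathrm P^\infty$. Use the grids of Section 3.1.1 for $\mathrm P$, and fix $k$. Write $e^N=(\mu^N,\Lambda^N,B)$ for the environment produced by $\bar\alpha^N$.

*Step 1: the deviations.* Each $\bar m_{t_j}$ is a Borel function of $e_{t_j\wedge\cdot}$. It is a limit in probability of continuous $\mathcal P_U$-valued functions of $e_{t_j\wedge\cdot}$: approximate it by a finitely valued function, then replace the indicators by continuous convex weights. A diagonal choice gives $\mathcal P_U$-valued functions $M^N_j$ of $e^N_{t_j\wedge\cdot}$ such that $(e^N,(M^N_j)_j)$ converges in law to $(e,(\bar m_{t_j})_j)$ under $\mathrm P$.

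Give each player $i$ her own independent copy $Z^i$ of $Z$ and her own independent uniform variables. On $[0,t_0]$, set $\beta^i_t=u_0$ and $S^i_t=\xi^i+\sigma_0B_t$. At time $t_j$, put $C^i_j=S^i_{t_j}+\delta Z^i$ and draw $(Y^i_j,u^i_j)\sim\Pi(M^N_j,C^i_j)$ with a fresh uniform variable. On $I_j$, set $\beta^i_t=u^i_j$ and

$$dS^i_t=b(t,Y^i_j,\mu^N,m^N_t,u^i_j)\,dt+\sigma(t,Y^i_j,\mu^N,m^N_t,u^i_j)\,dW^i_t+\sigma_0\,dB_t .$$

Here $\mu^N$ and $m^N$ are those of the original profile. They are adapted to the noises, so $\beta^i$ is a randomized open-loop control.

Let $\widehat X^i$ and $e^{N,i}$ be the state of player $i$ and the environment when she alone switches to $\beta^i$. Let $\iota$ be an independent uniform index in $\{1,\dots,N\}$. By (F4),

$$\limsup_N\mathbb E\,R(\widehat X^\iota,\beta^\iota,e^{N,\iota})\le\mathbb E^{\mathrm P^\infty}[J]+\varepsilon.\tag{3.5}$$

*Step 2: the limit $N\to\infty$.* We claim that $(e^N,(C^\iota_j,Y^\iota_j,u^\iota_j)_j)$ converges in law, and that given $e$ the limit is the chain of Lemma 3.3 with $V=U$ and

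$$\lambda_j=\bar m_{t_j},\qquad[\mathsf b_j,\mathsf a_j](y,u)=\int_{I_j}\!\int[b,a](t,y,\mu,m,u)\,\Lambda_t(dm)\,dt .$$

These data satisfy (3.4) with $\tau(t)=t$, and $[\mathsf b_j,\mathsf a_j]$ is bounded and continuous in $(e,y,u)$.

The variables in the claim, together with the $M^N_j$, are tight by the continuity of $\Pi$. If $\chi^1,\dots,\chi^N$ are uniformly bounded and orthogonal in $L^2$, and $\psi$ is bounded and continuous, then

$$\mathbb E[\psi(e^N)\chi^\iota]=\mathbb E\Big[\psi(e^N)\frac1N\sum_i\chi^i\Big]=O(N^{-1/2}).$$

We apply this to three choices of $\chi^i$:

$$f(\xi^i+\delta Z^i)-\langle f,\nu*\varphi_\delta\rangle,\qquad G^i\Big(f(Y^i_j,u^i_j)-\langle f,\Pi(M^N_j,C^i_j)\rangle\Big),$$

$$G^i\Big(\exp\big(\sqrt{-1}\,\theta\cdot(D^i_j-\mathsf b^i_j)+\tfrac12\theta^\top\mathsf a^i_j\theta\big)-1\Big).$$

Here $f$ is bounded and continuous, $\theta\in\mathbb R^n$, $D^i_j$ is defined as in (c), and $\mathsf b^i_j,\mathsf a^i_j$ are evaluated at $(e^N,Y^i_j,u^i_j)$. The factor $G^i$ is a fixed bounded continuous function of player $i$'s chain, up to $C^i_j$ in the second choice and up to $(Y^i_j,u^i_j)$ in the third.

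The first family is independent and centered. The second is conditionally independent and centered, given the noises, the $Z^l$ and the earlier draws. In the third, $\chi^i$ is a bounded stochastic integral over $I_j$ against $W^i$. All three families are therefore orthogonal.

Each $\chi^\iota$ is a bounded continuous function of our tight variables. At any limit point, the three resulting identities say that (a), (b) and (c) hold conditionally on $e$. This proves the claim.

*Step 3: comparison with the true state.* For $t\in I_j$ we have $\mathbb E|S^i_t-C^i_j|\le K\delta$. Step 2, Lemma 3.3 and (3.3) then give

$$\limsup_N\sum_j\mathbb E\int_{I_j}\big(|S^\iota_t-Y^\iota_j|\wedge1\big)\,dt\le K\delta.\tag{3.6}$$

Apply Lemma 3.5 to the profile in which player $i$ switches to $\beta^i$. As comparison processes, take $S^i$ and the original states of the other players. Their empirical measures differ from $\mu^N,m^N$ in one atom. Hence $\rho^l\le K/N$ for $l\ne i$, and

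$$\rho^i\le K\Big(\frac1N+h+\sum_j\mathbb E\int_{I_j}\big(|S^i_t-Y^i_j|\wedge1\big)\,dt\Big)\le K.$$

It follows that $\mathbb E\,d(e^{N,\iota},e^N)^p\le K/N$ and $\limsup_N\mathbb E\|\widehat X^\iota-S^\iota\|^p\le K\delta$.

Let $\phi$ be bounded and Lipschitz on $[0,T]\times\mathbb R^n\times U\times\mathsf E$. These estimates and (3.6) allow us to replace $(\widehat X^\iota_t,\beta^\iota_t,e^{N,\iota})$ by $(Y^\iota_j,u^\iota_j,e^N)$ on $I_j$. By Step 2 and Lemma 3.3,

$$\limsup_N\Big|\mathbb E\int_0^T\phi(t,\widehat X^\iota_t,\beta^\iota_t,e^{N,\iota})\,dt-\mathbb E^{\mathrm P}\int_{t_0}^T\langle\phi(t,\cdot,\cdot,e),\bar m_{[t]}\rangle\,dt\Big|\le K_\phi\,\delta^{1/p}.\tag{3.7}$$

*Step 4: the limit $k\to\infty$.* By Lemma 3.4(i), whose bounds are preserved under mixtures, the laws of $(\widehat X^\iota,\beta^\iota,e^{N,\iota})$ lie in one $\mathcal W_p$-compact set. Take a limit point in $N$ for each $k$, and then a limit point $(X,\Gamma,e)$ of these as $k\to\infty$. By (3.5), $\mathbb E\,R(X,\Gamma,e)\le\mathbb E^{\mathrm P^\infty}[J]+\varepsilon$. By (3.7) and Lemma 3.2,

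$$\mathbb E\int\phi(t,X_t,u,e)\,\Gamma(dt,du)=\mathbb E^{\mathrm P}\int_0^T\langle\phi(t,\cdot,\cdot,e),\bar m_t\rangle\,dt .$$

This is an equality of finite measures, so it extends to $\phi=\int L(t,x,\mu,m,u)\,\Lambda_t(dm)$. It also shows that $\mathbb E\,\phi(X_t,e)=\mathbb E^{\mathrm P}\langle\phi(\cdot,e),\mu'_t\rangle$ for bounded continuous $\phi$ and almost every $t$. By continuity this holds at $t=T$, which identifies the terminal reward. In view of (3.2), $\mathbb E\,R(X,\Gamma,e)=\mathbb E^{\mathrm P}[J]$. ∎

The next statement is the usual propagation of chaos argument.

**Proposition 3.7.** For every $\alpha\in\mathcal A^\circ$ there are profiles $\bar\alpha^N$ with $\mathrm P^N[\bar\alpha^N]\to\mathrm P^\alpha$ and $\limsup_N\max_i\mathrm{reg}_i(\bar\alpha^N)\le\mathrm{reg}(\alpha)$.

*Proof.* If $\ell=0$, take for $B^\circ$ the first coordinate of $W^1$. For $l\ge2$, let $(\alpha^l,S^l)$ be the copy of $(\alpha,X^\alpha)$ built from $(\xi^l,W^l,B^\circ)$. Player $l\ge2$ uses $\alpha^l$. Player $1$ uses a $1/N$-optimal response to these controls, so her regret is at most $1/N$.

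Take any $i\ge2$ and $\beta\in\mathcal A^N$, both allowed to depend on $N$. Replace $S^i$ by the solution of player $i$'s equation with control $\beta$ in the fixed environment $e^\alpha=(\mu^\alpha,\delta_{m^\alpha_t}dt,B)$. Put $S^1=\xi^1+\sigma_0B$. We apply Lemma 3.5 to these processes and to the profile in which player $i$ switches to $\beta$.

Given $B^\circ$, the original pairs $(S^l,\alpha^l)_{l\ge2}$ are i.i.d. The two exceptional atoms contribute $O(1/N)$ below. The law of large numbers and the moment bound of order $p'$ thus give

$$\mathbb E\Big[\sup_t\mathcal W_p(\pi_t,\mu^\alpha_t)^p+\int_0^T\mathcal W_p(\bar\pi_t,m^\alpha_t)^p\,dt\Big]\to0 .$$

Hence $\max_{l\ge2}\rho^l\to0$, while $\rho^1\le K$. By Lemma 3.5, the true environment converges to $e^\alpha$ in $L^p$, and $\mathbb E\|X^i-S^i\|^p\to0$. By (F3) and uniform integrability, player $i$ receives $\mathbb E\,R(S^i,\beta,e^\alpha)+o(1)$.

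Freezing the noise that is independent of $(\xi^i,W^i,B^\circ)$ shows that $\mathbb E\,R(S^i,\beta,e^\alpha)\le\Psi(\alpha,\alpha)+\mathrm{reg}(\alpha)$. For $\beta=\alpha^i$, this expectation equals $\Psi(\alpha,\alpha)$, and the true environment is that of $\bar\alpha^N$. Both assertions follow. ∎

#### 3.1.3 Proof of Theorem 2.5 (Limit Theorem)

**First point (i).** Combine Lemma 3.4(i) and Proposition 3.6.

**Second point (ii).** Relative compactness follows from Lemma 3.4(i). Suppose that $\alpha^k\in\mathcal A^\circ$, $\mathrm P^{\alpha^k}\to\mathrm P^\infty$ and $\limsup_k\mathrm{reg}(\alpha^k)\le\varepsilon$. By Proposition 3.7, there are $N_k\uparrow\infty$ and $N_k$-player profiles whose laws are within $1/k$ of $\mathrm P^{\alpha^k}$ and whose regrets are at most $\mathrm{reg}(\alpha^k)+1/k$. Proposition 3.6 gives $\mathrm P^\infty\in\mathcal P^\star_V[\varepsilon]$. ∎

Applied to a constant sequence, the last argument shows that

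$$\mathrm P^\alpha\in\mathcal P^\star_V[\mathrm{reg}(\alpha)]\qquad\text{for every }\alpha\in\mathcal A^\circ.\tag{3.8}$$

### 3.2 The converse limit result

**Problem and strategy of the proof.** Fix $\mathrm P^\star\in\mathcal P^\star_V[\varepsilon]$. Use the grids of Section 3.1.1 for $\mathrm P^\star$, with versions such that $\Lambda'_t=\Lambda_t$.

The environment may contain randomness beyond $B$, so we first simulate it from $B^\circ$. This is done one grid step at a time, so that a deviating player learns nothing extra about its future. The resampling chain then gives a control whose conditional laws follow the simulated environment.

#### 3.2.1 Simulation of the environment

**Lemma 3.8.** For each $k$ there is an environment $\tilde e=(\tilde\mu,\tilde\Lambda,\tilde B)$ with law $\mathrm P^\star\circ e^{-1}$ such that, for every $j\le k$:

(i) $\tilde e_{t_j\wedge\cdot}$ is a function of $B^\circ_{t_j\wedge\cdot}$, and $\tilde B_{t_j}=B_{t_j}$;

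(ii) $B^\circ_{t_j\wedge\cdot}$ and $\tilde e$ are conditionally independent given $\tilde e_{t_j\wedge\cdot}$.

*Proof.* Put $t_{-1}=0$, $e^j=e_{t_j\wedge\cdot}$ and $\Delta_j=B_{t_j}-B_{t_{j-1}}$. Under $\mathrm P^\star$, the variable $e^{-1}$ is deterministic and $\Delta_j$ is independent of $e^{j-1}$. Let $\kappa_j(e^{j-1},\Delta_j)$ be the conditional law of $e^j$ given these two variables.

Let $\zeta_j$ be a uniform variable that is a function of the Brownian bridge of $B^\circ$ over $[t_{j-1},t_j]$. Then $\zeta_j$, $\Delta_j$ and $B^\circ_{t_{j-1}\wedge\cdot}$ are independent. Starting from the deterministic value at time $0$, define

$$\tilde e^j=\Phi\big(\kappa_j(\tilde e^{j-1},\Delta_j),\zeta_j\big),\qquad\tilde e=\tilde e^k .$$

By induction, $(\tilde e^{j-1},\Delta_j,\tilde e^j)$ has the law of $(e^{j-1},\Delta_j,e^j)$. In particular, $\tilde e^j$ extends $\tilde e^{j-1}$, and its last Brownian increment is $\Delta_j$. This gives the law of $\tilde e$ and (i).

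Finally, $\tilde e$ is a function of $\tilde e^j$ and of $(\Delta_i,\zeta_i)_{i>j}$. The latter variables are independent of $B^\circ_{t_j\wedge\cdot}$, which gives (ii). ∎

#### 3.2.2 Approximation by strong controls

**Proposition 3.9.** There are $\alpha^k\in\mathcal A^\circ$ with $\mathrm P^{\alpha^k}\to\mathrm P^\star$ and $\limsup_k\mathrm{reg}(\alpha^k)\le\varepsilon$.

*Proof.* *Step 1: the control.* Set $m_t=m_0$ on $[0,t_0]$, and $m_t=\Phi\big(\tilde\Lambda_{t_j},(t-t_j)/|I_j|\big)$ on $I_j$. Almost surely,

$$\int_{I_j}\delta_{m_t}\,dt=|I_j|\,\tilde\Lambda_{t_j},\qquad m_t\in\mathbb Z_{\tilde\mu_{t_j}}\ \text{ for a.e. }t\in I_j.\tag{3.9}$$

Using (F1), realize $Z$ and $k$ uniform variables, all independent, as Borel functions of $W_{t_0}$. On $[0,t_0]$, let $\alpha_t=u_0$ and $S_t=\xi+\sigma_0B_t$. At time $t_j$, put $C_j=S_{t_j}+\delta Z$. Use the $j$-th uniform variable to draw $(Y_j,v_j)\sim\Pi(\lambda_j,C_j)$, where $\lambda_j=\tilde\mu_{t_j}\otimes\mathrm{Leb}_{[0,1]}$. On $I_j$, set

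$$\alpha_t=\Phi(m_t^{Y_j},v_j),\qquad dS_t=b(t_j,Y_j,\tilde\mu,m_t,\alpha_t)\,dt+\sigma(t_j,Y_j,\tilde\mu,m_t,\alpha_t)\,dW_t+\sigma_0\,dB_t .$$

By Lemma 3.8(i), the control and the coefficients on $I_j$ are known at time $t_j$. Thus $\alpha=\alpha^k$ belongs to $\mathcal A^\circ$. Given $B^\circ$, the variables $(C_j,Y_j,v_j)$ form the chain of Lemma 3.3 for $\omega=(\tilde\mu,\tilde\mu,\tilde\Lambda,\tilde\Lambda,\tilde B)$, with

$$[\mathsf b_j,\mathsf a_j](y,v)=\int_{I_j}[b,a]\big(t_j,y,\tilde\mu,m_t,\Phi(m^y_t,v)\big)\,dt .$$

It remains to check (3.4). If $(Y,v)\sim\lambda_j$, then $(Y,\Phi(m_t^Y,v))\sim m_t$ for almost every $t\in I_j$. By (3.9), the left side of (3.4) therefore equals

$$|I_j|\iint\mathcal Lf\big(y-\sigma_0B_{t_j},[b,a](t_j,y,\tilde\mu,m,u)\big)\,m(dy,du)\,\tilde\Lambda_{t_j}(dm).$$

The measures $m$ in this integral share the same first marginal. By separability, the expression is $|I_j|\langle\mathcal Lf,\gamma_{t_j,t_j}\rangle$. So (3.4) holds with $\tau(t)=[t]$.

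*Step 2: convergence.* Let $\pi_t=\mathrm{Law}(S_t\mid B^\circ)$ and $\bar\pi_t=\mathrm{Law}(S_t,\alpha_t\mid B^\circ)$. By Lemma 3.3, for almost every $t\in I_j$, the conditional law of $(C_j,\alpha_t)$ is within $K\eta$ in total variation of the law of $(Y+\delta Z,u)$, where $(Y,u)\sim m_t$.

Both laws have moments of order $p'$ about $\sigma_0B_{t_j}$ bounded by $K$, by the boundedness of the coefficients and Lemma 3.1. A maximal coupling and Hölder's inequality bound their $\mathcal W_p$-distance by $K\eta^{1/p-1/p'}$. Consequently,

$$\sup_t\mathcal W_p(\pi_t,\tilde\mu_t)+\operatorname*{ess\,sup}_t\mathcal W_p(\bar\pi_t,m_t)\le K\big(\eta^{1/p-1/p'}+\delta+\mathrm{osc}_hB+\mathrm{osc}_h\tilde\mu\big).\tag{3.10}$$

The right side tends to $0$ in probability, by (3.3) and because the law of $\tilde e$ does not depend on $k$.

Lemma 3.3 also gives $\mathbb E[|S_t-Y_j|\wedge1]\le K\delta$ on $I_j$. Hence the distance between

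$$(t,S_t,\pi,\bar\pi_t,\alpha_t)\qquad\text{and}\qquad(t_j,Y_j,\tilde\mu,m_t,\alpha_t),\quad t\in I_j,$$

tends to $0$ in $dt\otimes d\mathbb P$-measure. The first family is tight, by the proof of Lemma 3.4(i). By (F3) and the boundedness of $[b,\sigma]$, the residual of $S$ tends to $0$. Lemma 3.5(ii) gives $\mathbb E\|X^\alpha-S\|^p\to0$, and with (3.10),

$$\sup_t\mathcal W_p(\mu^\alpha_t,\tilde\mu_t)+\int_0^T\mathcal W_p(m^\alpha_t,m_t)^p\,dt\to0\quad\text{in probability.}$$

Set $\tilde\Lambda_{[t]}=\delta_{m_0}$ for $t\le t_0$. By (3.9), moving time within each $I_j$ shows that $\delta_{m_t}dt$ is within distance $h$ of $\tilde\Lambda_{[t]}dt$. The distance from the latter to $\tilde\Lambda$ tends to $0$ in probability by Lemma 3.2, since all the kernels are carried by the compact set $\bigcup_t\mathbb Z_{\tilde\mu_t}$. Finally, $\|B-\tilde B\|\le\mathrm{osc}_hB+\mathrm{osc}_h\tilde B$. We conclude that

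$$d(e^{\alpha^k},\tilde e)\to0\quad\text{in probability.}\tag{3.11}$$

Together with Lemma 3.4(i), this gives $\mathrm P^{\alpha^k}\to\mathrm P^\star$ and $\Psi(\alpha^k,\alpha^k)\to\mathbb E^{\mathrm P^\star}[J]$.

*Step 3: optimality.* Let $\beta^k\in\mathcal A^\circ$ be a $1/k$-optimal response to $\alpha^k$. Let $\omega^k$ be the random element whose law defines $\mathrm P^{\alpha^k,\beta^k}$. By Lemma 3.4, it suffices to show that $\mathbb E^{\mathrm Q}[J]\le\mathbb E^{\mathrm P^\star}[J]+\varepsilon$ for every limit point $\mathrm Q$ of these laws. We know that $\mathrm Q(\mathsf F)=1$ and $\mathrm Q\circ e^{-1}=\mathrm P^\star\circ e^{-1}$.

Using a regular conditional distribution, put

$$\hat\mu_t=\mathbb E^{\mathrm Q}[\mu'_t\mid e],\qquad\hat m_t=\mathbb E^{\mathrm Q}[\bar m_t\mid e],\qquad\widehat{\mathrm Q}=\mathrm{Law}\big(\hat\mu,\mu,\delta_{\hat m_t}dt,\Lambda,B\big).$$

The flow $\hat\mu$ is $\mathcal W_p$-continuous, by dominated convergence and Lemma 3.1. Since (3.1) and (3.2) are affine, $\widehat{\mathrm Q}(\mathsf F)=1$ and $\mathbb E^{\widehat{\mathrm Q}}[J]=\mathbb E^{\mathrm Q}[J]$.

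We now check adaptedness. Fix $s<t$ and $f\in C_b(\mathbb R^n\times U)$. Let $\phi=\int_0^s\langle f,\bar m_v\rangle\,dv$, a bounded continuous function on $\overline\Omega$. Define

$$\psi(e)=\mathbb E^{\mathrm Q}[\phi\mid e]-\mathbb E^{\mathrm Q}[\phi\mid\overline{\mathcal G}_t].$$

For large $k$ there is a grid point $t_j\in[s,t]$, and $\phi(\omega^k)$ is a function of $B^\circ_{t_j\wedge\cdot}$. By Lemma 3.8(ii), $\mathbb E[\phi(\omega^k)\mid\tilde e]$ is a function of $\tilde e_{t\wedge\cdot}$. Hence

$$\mathbb E[\phi(\omega^k)\,\psi(\tilde e)]=0 .$$

The law of $\tilde e$ is fixed, so $\psi$ can be approximated in $L^1$ by bounded continuous functions, uniformly in $k$. By (3.11) we may pass to the limit, which gives $0=\mathbb E^{\mathrm Q}[\phi\,\psi(e)]=\mathbb E^{\mathrm Q}[\psi(e)^2]$.

Thus $\int_0^s\langle f,\hat m_v\rangle\,dv$ is $\overline{\mathcal G}_t$-measurable for $s<t$, and for $s=t$ by continuity. Taking left derivatives gives a $\overline{\mathbb G}$-predictable version of $\hat m$. Its first marginal agrees almost everywhere with the continuous flow $\hat\mu$, which is therefore adapted too.

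Under $\widehat{\mathrm Q}$, the filtrations $\overline{\mathbb F}$ and $\overline{\mathbb G}$ then agree up to null sets, so $B$ is an $\overline{\mathbb F}$-Brownian motion. Hence $\widehat{\mathrm Q}\in\mathcal P_V$, and Definition 2.4 gives

$$\mathbb E^{\mathrm Q}[J]=\mathbb E^{\widehat{\mathrm Q}}[J]\le\mathbb E^{\mathrm P^\star}[J]+\varepsilon.\qquad∎$$

#### 3.2.3 Proof of Theorem 2.6 (Converse Limit Theorem)

Let $\alpha^k$ be given by Proposition 3.9.

**First point (i).** Put $\varepsilon_k=\mathrm{reg}(\alpha^k)$. If $\ell\ge1$, then $\mathcal A^\circ=\mathcal A$, and $\mathrm P^k=\mathrm P^{\alpha^k}$ proves (i.1).

Let $\ell=0$. Write the random element defining $\mathrm P^{\alpha^k}$ as a Borel function $\Theta^k(B^\circ)$. Let $w$ be a Borel map on $[0,1]$ that sends Lebesgue measure to Wiener measure, and put $\mathrm P^k_z=\delta_{\Theta^k(w(z))}$.

Freezing $B^\circ=w(z)$ turns $\alpha^k$ into a control $\alpha^{k,z}\in\mathcal A$. By (F4) and uniqueness for (2.1), $\mathrm P^k_z=\mathrm P^{\alpha^{k,z}}\in\mathcal P_S$ outside a Borel null set of $z$. On that set, redefine $\mathrm P^k_z$ to be a fixed element of $\mathcal P_S$. Then $\int_0^1\mathrm P^k_z\,dz=\mathrm P^{\alpha^k}$, which belongs to $\mathcal P^\star_V[\varepsilon_k]$ by (3.8). This proves (i.2).

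**Second point (ii).** Apply Proposition 3.7 to $\alpha^{k(N)}$, where $k(N)\to\infty$ slowly enough. We obtain profiles with

$$\mathrm P^N[\bar\alpha^N]\to\mathrm P^\star,\qquad\limsup_Nc_N\le\varepsilon,\qquad\text{where }c_N=\max_i\mathrm{reg}_i(\bar\alpha^N).$$

The $c_N$ are bounded, by Assumption 2.1(iii) and Lemma 3.4(i). Set $\varepsilon_i=1/i+\sup_{N\ge i}c_N$. Then $\bar\alpha^N$ is an $(\varepsilon_1,\dots,\varepsilon_N)$-Nash equilibrium for every $N$. The sequence $(\varepsilon_i)$ decreases to a limit at most $\varepsilon$, and its averages have the same limit. ∎
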